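# Statistical guarantees for the EM algorithm: A short proof via convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balakrishnan, Wainwright and Yu showed that suitably initialized EM and gradient EM converge geometrically to within statistical error of the true parameter in three models: Gaussian mixtures, mixtures of regressions, and regression with missing covariates. We give a short proof, with the same basins of attraction, contraction coefficients and rates. For the two mixtures, the population EM operator is the gradient of a convex function. At the population level, one pointwise inequality per model bounds its Hessian. At the sample level, convexity reduces the analysis to the concentration of an ordinary sample mean, so no uniform bound on the deviation of the EM operator is needed. For missing covariates, one calculation covers both algorithms. The proof also removes sample splitting for mixtures of regressions, with no logarithmic loss.

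## 1 Introduction

The classical theory of the EM algorithm [4, 13] gives monotonicity of the likelihood and convergence to stationary points. Balakrishnan, Wainwright and Yu [1] showed when the output is also statistically accurate. Their paper has two layers. Its Theorems 1–4 are conditional: they assume a stability condition and a deviation bound, and take only a few lines to prove. Its Corollaries 1–4, 6 and 7 verify these assumptions in three models and account for nearly all of the work. Together they give the unconditional guarantee announced in the abstract of [1]. This is the main theorem that we reprove, as Theorem 2 below. We include proofs of the conditional theorems for completeness, but claim no simplification of them.

The hardest part of [1] is population contractivity for mixtures of regressions, which uses six lemmas, six truncation events and a case split. Klusowski, Yang and Brinda [6] gave the simplest alternative that we know. It combines Stein's lemma, a reduction to two dimensions, and auxiliary bounds on the resulting coefficients and on a one-dimensional EM operator. It takes its sampling bound from [1]. For Gaussian mixtures, Daskalakis, Tzamos and Zampetakis [2] reduce to one dimension and differentiate in the true parameter; see also [5, 15]. These papers and the later work [7, 8, 10, 14] treat larger basins or weaker signals, which we do not attempt.

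Our proof simplifies two steps. First, we bound the Jacobian of the population operator directly in $d$ dimensions. For mixtures of regressions, inequality (11) and the integral $\int\min\{x^{-2},L^2\}\,dx=4L$ replace all of the machinery above. Second, we compare sample and population at the level of a scalar convex potential, and then recover the gradient from the tangent-line inequality (Theorem 1). This one argument serves both mixtures, with or without sample splitting.

Several ingredients are borrowed. Integrating the Jacobian along a segment, and conditioning on the pattern of missing entries, come from [1]. The exponential tilt in Appendix A is applied to a scalar quantity in [2], and a one-dimensional derivative bound of the same type appears in [14]. Splitting $\theta^*$ along and across $\theta$ is used in [2, 6]. The $\log\cosh$ potential is well known [10, 14]. That close convex functions have close gradients is classical [11, Theorem 25.7], and a quantitative form is applied to phase retrieval in [3]. We have not found inequality (11) or Theorem 1 in earlier work.

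Section 2 describes the models and two textbook tools. Section 3 contains the general results, and Section 4 states and proves the main theorem. The three population calculations are in the appendices. Result numbers in [1] refer to its 2014 arXiv version.

## 2 Background and model examples

We write $\|\cdot\|$ for the Euclidean and operator norms, $\Delta=\theta-\theta^*$, and $\mathbb B(r)=\{\theta:\|\Delta\|\le r\}$. A map $M$ is *$\kappa$-contractive* on $\mathbb B(r)$ if $\|M(\theta)-\theta^*\|\le\kappa\|\Delta\|$ there. The symbol $\lesssim$ hides a universal constant.

### 2.1 EM and gradient EM updates

In each model, the E-step at $\theta$ produces, up to irrelevant constants, a quadratic
$$Q_n(\theta'|\theta)=\langle\theta',b_n(\theta)\rangle-\tfrac12\langle\theta',A_n(\theta)\theta'\rangle,$$
where $b_n$ and $A_n$ are averages over $n$ i.i.d. observations. The EM and gradient EM updates are
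$$M_n(\theta)=A_n(\theta)^{-1}b_n(\theta),\qquad G_n(\theta)=\theta+b_n(\theta)-A_n(\theta)\theta .$$
The unit step size is the one prescribed by [1] for these models. Dropping the subscript $n$ means replacing averages by expectations.

### 2.2 Illustrative examples

Let $\sigma$ be the known noise level, and put $\eta=\|\theta^*\|/\sigma$. Dividing $Y$, $\theta$ and $\theta^*$ by $\sigma$ commutes with the updates. We therefore take $\sigma=1$, except when stating Theorem 2 and comparing it with [1]. Below, $Z$ is a hidden uniform sign, $X\sim N(0,I_d)$, and $v$ is standard Gaussian noise, all independent.

**Gaussian mixture models.** We observe $Y=Z(\theta^*+v)\in\mathbb R^d$. Put $W=Y$. Here $A_n=I$.

**Mixtures of regressions.** We observe $X$ and $Y=Z(\langle\theta^*,X\rangle+v)$. Put $W=YX$. Here $A_n=\frac1n\sum_iX_iX_i^T$.

In both mixtures, the posterior mean of $Z$ under $\theta$ is $\tanh\langle\theta,W\rangle$, and
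$$b_n(\theta)=\frac1n\sum_{i=1}^nW_i\tanh\langle\theta,W_i\rangle=\nabla F_n(\theta),\qquad F_n(\theta):=\frac1n\sum_{i=1}^n\log\cosh\langle\theta,W_i\rangle .$$
The functions $F_n$ and $F=\mathbb EF_n$ are convex, and $M=G=\nabla F$. Moreover,
$$\nabla F(\theta^*)=\mathbb E[ZW]=\theta^*,\qquad \nabla^2F(\theta)=\mathbb E\big[WW^T\operatorname{sech}^2\langle\theta,W\rangle\big].\tag{1}$$
The last integrand is even in $W$, so we may set $Z=1$ when computing the Hessian.

**Linear regression with missing covariates.** Here $Y=\langle\theta^*,X\rangle+v$, and each coordinate of $X$ is independently missing with probability $\rho$. Write $u=u_o+u_m$ for the decomposition of a vector into observed and missing coordinates, and $I_m$ for the projection onto the missing ones. Put $R=Y-\langle\theta,X_o\rangle$ and $D=1+\|\theta_m\|^2$. Then $b_n$ and $A_n$ are the averages of
$$Y\Big(X_o+\frac RD\theta_m\Big)\qquad\text{and}\qquad I_m+X_oX_o^T+\frac RD\big(\theta_mX_o^T+X_o\theta_m^T\big).\tag{2}$$
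These are the updates as defined in [1], where the missing block of the imputed second moment is the identity.

### 2.3 Two standard tools

**Symmetrization and contraction** [9, Lemma 6.3 and Theorem 4.12]. Let $W_1,\dots,W_n$ be i.i.d. copies of $W$, and let $\zeta_i$ be independent uniform signs. For $p\ge1$, define
$$m_p=\Big(\mathbb E\Big\|\frac1n\sum_i\zeta_iW_i\Big\|^p\Big)^{1/p}.$$
If $\psi(w,x)$ is measurable, is 1-Lipschitz in $x\in\mathbb R$, and vanishes at $x=0$, then
$$\Big(\mathbb E\sup_{\|h\|\le t}\Big|\frac1n\sum_i\psi(W_i,\langle h,W_i\rangle)-\mathbb E\psi(W,\langle h,W\rangle)\Big|^p\Big)^{1/p}\le4t\,m_p.\tag{3}$$

**Concentration of sample means.** Let $U_1,\dots,U_n$ be i.i.d. vectors in $\mathbb R^d$, or i.i.d. symmetric $d\times d$ matrices. Suppose that $\langle u,U_1\rangle$, respectively $u^TU_1u$, has sub-exponential norm at most $K$ for every unit vector $u$. For $p\ge1$ and $n\ge d+p$,
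$$\Big(\mathbb E\Big\|\frac1n\sum_iU_i-\mathbb EU_1\Big\|^p\Big)^{1/p}\lesssim K\omega,\qquad \omega:=\sqrt{\frac{d+p}n}.\tag{4}$$
This is the integrated form of Bernstein's inequality over a $1/4$-net of size $9^d$ [12, Theorem 2.8.1 and Section 4.4]. By Markov's inequality, the deviation is $\lesssim K\omega$ with probability at least $1-e^{-p}$. To bound $K$, we use that a product of two centered Gaussians with standard deviations $s_1,s_2$ has sub-exponential norm $\lesssim s_1s_2$.

## 3 General convergence results

### 3.1 Guarantees from a one-step bound

Our aim in each model is a one-step bound
$$\|\theta^+-\theta^*\|\le\kappa\|\theta-\theta^*\|+\varepsilon,\tag{5}$$
where $\theta^+$ is the update of $\theta$. The first lemma lets us treat both algorithms together. Define
$$V=b(\theta)-A(\theta)\theta^*,\qquad J=I-A(\theta),$$
and define $V_n,J_n$ in the same way from $b_n,A_n$.

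**Lemma 1.** *Suppose that $\|V\|\le\gamma\|\Delta\|+\nu$ and $\|J\|\le\beta$, where $\gamma,\nu\ge0$, $\beta\le\frac12$ and $\gamma+\beta\le1$. Then $M(\theta)$ and $G(\theta)$ lie within $(\gamma+\beta)\|\Delta\|+2\nu$ of $\theta^*$. The same holds for the sample versions.*

*Proof.* We have $G(\theta)-\theta^*=V+J\Delta$ and $M(\theta)-\theta^*=(I-J)^{-1}V$. Also $\gamma/(1-\beta)\le\gamma+\beta$. ∎

**Lemma 2.** *Let $0\le\kappa<1$, $0\le\varepsilon\le(1-\kappa)r$ and $\theta^0\in\mathbb B(r)$. If every update made from a point of $\mathbb B(r)$ satisfies (5), then*
$$\|\theta^t-\theta^*\|\le\kappa^t\|\theta^0-\theta^*\|+\frac{\varepsilon}{1-\kappa}.\tag{6}$$
*If each of $T$ updates uses a fresh batch, and (5) holds at each fixed $\theta\in\mathbb B(r)$ with probability at least $1-\delta/T$, then (6) holds for all $t\le T$ with probability at least $1-\delta$.*

*Proof.* Since $\kappa r+\varepsilon\le r$, the iterates stay in the ball, and (6) follows by induction. For fresh batches, condition on the earlier batches and take a union bound over the first step at which (5) fails. ∎

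By the triangle inequality, a $\kappa$-contractive population operator and a sampling deviation of at most $\varepsilon$ give (5). Thus Lemma 2 contains Theorems 2 and 4 of [1].

**The conditional population theorems.** We recall Theorems 1 and 3 of [1] with their original arguments in condensed form. They are not used below. For a general model on a convex parameter set, let $M(\theta)$ maximize $Q(\cdot|\theta)$. Suppose that $q=Q(\cdot|\theta^*)$, which is maximized at $\theta^*$, is $\lambda$-strongly concave.

If $\|\nabla q(M)-\nabla Q(M|\theta)\|\le\gamma\|\Delta\|$ at $M=M(\theta)$, the two optimality conditions give
$$\lambda\|M-\theta^*\|^2\le\langle\nabla q(M),\theta^*-M\rangle\le\langle\nabla q(M)-\nabla Q(M|\theta),\theta^*-M\rangle\le\gamma\|\Delta\|\,\|M-\theta^*\|.$$
So EM contracts with coefficient $\gamma/\lambda$.

Now let $q$ also be $\mu$-smooth, let the problem be unconstrained, and put $\alpha=2/(\mu+\lambda)$. The map $\theta\mapsto\theta+\alpha\nabla q(\theta)$ fixes $\theta^*$. It is $\frac{\mu-\lambda}{\mu+\lambda}$-Lipschitz, as one sees from its Jacobian after mollifying. If $\|\nabla q(\theta)-\nabla Q(\theta|\theta)\|\le\gamma\|\Delta\|$, then gradient EM with step $\alpha$ contracts with coefficient $\frac{\mu-\lambda+2\gamma}{\mu+\lambda}$, by the triangle inequality.

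### 3.2 Guarantees for sample-based updates

For the $\log\cosh$ potential, population contractivity implies the sample one-step bound, whatever the distribution of $W$.

**Theorem 1.** *Let $\kappa,r>0$ and $p\ge2$, with $0<m_p<\infty$. If $\nabla F$ is $\kappa$-contractive on $\mathbb B(2r)$, then with probability at least $1-2e^{-p}$,*
$$\|\nabla F_n(\theta)-\theta^*\|\le3\kappa\|\theta-\theta^*\|+48e\,m_p\qquad\text{for all }\theta\in\mathbb B(r).$$

*Proof.* Consider the convex functions
$$\Phi_n(h)=F_n(\theta^*+h)-F_n(\theta^*)-\langle\theta^*,h\rangle,\qquad \Phi=\mathbb E\Phi_n .$$
By hypothesis, $\|\nabla\Phi(h)\|\le\kappa\|h\|$ for $\|h\|\le2r$. Hence $0\le\Phi(h)\le\kappa\|h\|^2/2$ there.

Let $\Gamma(t)=\sup_{\|h\|\le t}|\Phi_n(h)-\Phi(h)|$. Apply (3) with
$$\psi(w,x)=\log\cosh(\langle\theta^*,w\rangle+x)-\log\cosh\langle\theta^*,w\rangle .$$
This shows that $\Gamma(t)$ has $L^p$ norm at most $4tm_p$. Put $\nu=16e\,m_p$ and $r_k=\min\{k\nu/\kappa,\,r\}$. By Markov's inequality,
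$$2\Gamma(2r_k)\le k\nu r_k\qquad\text{for all }k=1,2,\dots,$$
except with probability at most $\sum_k(ek)^{-p}\le2e^{-p}$.

Given $\theta\in\mathbb B(r)$, take $k=\lfloor\kappa\|\Delta\|/\nu\rfloor+1$, so that $\|\Delta\|\le r_k$. Let $h$ have length $r_k$ and point along $\nabla\Phi_n(\Delta)=\nabla F_n(\theta)-\theta^*$. By convexity,
$$r_k\|\nabla\Phi_n(\Delta)\|\le\Phi_n(\Delta+h)-\Phi_n(\Delta)\le2\kappa r_k^2+2\Gamma(2r_k)\le3k\nu r_k .$$
Divide by $r_k$ and use $k\nu\le\kappa\|\Delta\|+\nu$. ∎

## 4 Consequences for specific models

The table lists the hypotheses and parameters of the three models. In the last row, $\xi_1\ge0$ and $\xi_2>0$ are arbitrary, and $\xi=(\xi_1+\xi_2)^2$.

| Model | Hypothesis | $r$ | $\kappa$ | $\varphi$ |
|---|---|---|---|---|
| Gaussian mixture | $\eta\ge4$ | $\lVert\theta^*\rVert/4$ | $e^{-\eta^2/4}$ | $\lVert\theta^*\rVert$ |
| Mixture of regressions | $\eta\ge160$ | $\lVert\theta^*\rVert/32$ | $1/2$ | $\lVert\theta^*\rVert$ |
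| Missing covariates | $\eta\le\xi_1$ and $\rho<\frac1{1+2\xi(1+\xi)}$ | $\xi_2\sigma$ | $\frac{\xi+\rho(1+2\xi(1+\xi))}{1+\xi}$ | $(1+\xi)\sigma$ |

For a sufficiently large universal constant $C$ and $\delta\in(0,1)$, define
$$\varepsilon(n,\delta)=C\varphi\sqrt{\frac{d+\log(1/\delta)}n}.$$

**Theorem 2 (Main theorem).** *The following hold for both EM and gradient EM, with any $\theta^0\in\mathbb B(r)$.*

*(a) In all three models, the population operator is $\kappa$-contractive on $\mathbb B(r)$.*

*(b) In the two mixtures, suppose that $\varepsilon:=\varepsilon(n,\delta)\le(1-\kappa)r$. With probability at least $1-\delta$, the iterates computed from the full sample satisfy (6) for all $t$.*

*(c) In all three models, suppose that $\varepsilon:=\varepsilon(\lfloor n/T\rfloor,\delta/T)\le(1-\kappa)r$. With probability at least $1-\delta$, the iterates computed from $T$ disjoint batches of size $\lfloor n/T\rfloor$ satisfy (6) for all $t\le T$.*

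Part (a) gives Corollaries 1, 3 and 6 of [1], with explicit thresholds in place of a sufficiently large signal-to-noise ratio. Parts (b) and (c) give Corollaries 2, 4 and 7, since $d+\log(1/\delta)\le3d\log(1/\delta)$ for $\delta\le1/2$.

Two points in this comparison need comment. First, the condition $\varepsilon\le(1-\kappa)r$ is the hypothesis of the general theorems from which [1] derives its corollaries. It asks for $c(d+\log(1/\delta))$ observations, where $c$ is universal for the mixtures and depends on $(\xi_1,\xi_2,\rho)$ for missing covariates. Under sample splitting it applies to each batch, with $\delta/T$ in place of $\delta$, although the corollaries of [1] write it in terms of $n$. Second, the prefactor $\|\theta^*\|\sqrt{\|\theta^*\|^2+\sigma^2}$ in Corollary 2 of [1] depends on the choice of units, and we read it with $\sigma=1$. Ours is then smaller by a factor of order $\eta$.

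We prove the theorem one model at a time. By Lemma 2, it suffices to prove (a) and to establish (5) with $\varepsilon=\varepsilon(n,\delta)$ and probability at least $1-\delta$. We need (5) uniformly on $\mathbb B(r)$ for the mixtures, and at each fixed point for missing covariates.

Set $p=2+\log(1/\delta)$, so that $3e^{-p}\le\delta$. Since $d+p\le3(d+\log(1/\delta))$, the sample size condition gives
$$\varphi\,\omega\le\frac{\sqrt3}C\,\varepsilon\le\frac{\sqrt3}C(1-\kappa)r.\tag{7}$$
As $r\le\varphi$, this ensures $n\ge d+p$. It also shows that any term $\lesssim\varphi\omega$ is at most $\varepsilon$ once $C$ is large.

### 4.1 Gaussian mixture models

**Proposition 1 (Population bound for Gaussian mixtures).** *For all $\theta$,*
$$\|M(\theta)-\theta^*\|\le2e^{-(\eta^2-\|\Delta\|^2)/2}\,\|\Delta\|.\tag{8}$$

The proof is in Appendix A. On $\mathbb B(2r)=\mathbb B(\eta/2)$, the coefficient in (8) is at most $2e^{-3\eta^2/8}$. For $\eta\ge4$ this is at most $\kappa/3$, which proves (a).

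The unit marginals of $\zeta_iW_i$ are centered and have sub-exponential norm $\lesssim\eta$, so (4) gives $m_p\lesssim\eta\omega$. Since $M_n=G_n=\nabla F_n$, Theorem 1 yields (5) uniformly on $\mathbb B(r)$.

### 4.2 Mixtures of regressions

**Proposition 2 (Population bound for mixtures of regressions).** *If $\eta\ge6$ and $\|\Delta\|\le\eta/4$, then*
$$\|M(\theta)-\theta^*\|\le\frac{4+2\|\Delta\|}{\eta}\,\|\Delta\|.\tag{9}$$

The proof is in Appendix B. When $\|\Delta\|\ge1$, the right side is at most $6\|\Delta\|^2/\eta$. So (9) also recovers the quadratic convergence of [7, Lemma 1], on a wider range.

For $\eta\ge160$, the coefficient in (9) on $\mathbb B(2r)=\mathbb B(\eta/16)$ is at most $\frac1{40}+\frac18=\frac3{20}$. This proves (a).

Each $\langle u,\zeta_iW_i\rangle$ is, up to sign, a product of two centered Gaussians, so again $m_p\lesssim\eta\omega$. By Theorem 1 and (4), with probability at least $1-3e^{-p}$ we have $\|J_n\|\lesssim\omega$ and
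$$\|V_n\|=\|\nabla F_n(\theta)-\theta^*+J_n\theta^*\|\le\tfrac9{20}\|\Delta\|+\nu\quad\text{on }\mathbb B(r),\qquad\nu\lesssim\eta\omega .$$
By (7), $\|J_n\|\le\frac1{20}$ for large $C$. Lemma 1 now gives (5), with $\kappa=\frac12$, uniformly on $\mathbb B(r)$.

### 4.3 Linear regression with missing covariates

**Proposition 3 (Population bound for missing covariates).** *Under the hypotheses in the table, there are $\gamma,\beta\ge0$ with $\gamma+\beta\le\kappa<1$ and $\beta\le\frac9{20}$ such that*
$$\|V\|\le\gamma\|\Delta\|\quad\text{and}\quad\|J\|\le\beta\qquad\text{on }\mathbb B(\xi_2).\tag{10}$$

The proof is in Appendix C. Part (a) follows by Lemma 1.

Fix $\theta\in\mathbb B(\xi_2)$. Given the missing pattern, $Y$ and $R$ are centered Gaussians with variance at most $1+\xi$, and $\|\theta_m\|\le D$. Hence (4) applies to the two expressions in (2), with $K\lesssim1+\xi$ and $K\lesssim\sqrt{1+\xi}$ respectively. With probability at least $1-2e^{-p}$,
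$$\tau:=\|J_n-J\|\lesssim\sqrt{1+\xi}\,\omega,\qquad\nu:=\|V_n-V\|\le\|b_n-b\|+\tau\xi_1\lesssim(1+\xi)\omega .$$
Since $r\le\sqrt{1+\xi}$, inequality (7) gives $\tau\le(1-\kappa)/20$ for large $C$. Lemma 1 then bounds the error of either update by $\kappa\|\Delta\|+\tau r+2\nu$, and $\tau r+2\nu\lesssim\varphi\omega$. This is (5), and the proof of Theorem 2 is complete. ∎

## 5 Discussion

For the mixtures, the proof never shows that $M_n$ is uniformly close to $M$. Such a bound is more than the iteration needs: far from $\theta^*$, a sampling error proportional to $\|\Delta\|$ does no harm. Convexity supplies this weaker control from function values alone.

The cost is a factor of three in the contraction coefficient. This is harmless in the regime of [1], but it excludes the weak-signal regime of [7, 14], where the coefficient approaches one. We have not sought the best dependence on $\eta$: for mixtures of regressions, [7] replaces $\|\theta^*\|$ by $\sigma$ at the cost of logarithmic factors. The single-sample stochastic algorithm of [1] (Theorem 5 and Corollaries 5 and 8) is a separate result and is not treated here.

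## Appendix A. Proof for Gaussian mixture models

In (1), take $W\sim N(\theta^*,I)$, and use $\operatorname{sech}^2t\le\operatorname{sech}t\le2e^{-t}$. If $\phi$ is the standard Gaussian density on $\mathbb R^d$, completing the square gives
$$e^{-\langle\theta,w\rangle}\phi(w-\theta^*)=e^{(\|\Delta\|^2-\eta^2)/2}\,\phi(w+\Delta).$$
Therefore $0\preceq\nabla^2F(\theta)\preceq2e^{(\|\Delta\|^2-\eta^2)/2}(I+\Delta\Delta^T)$. Integrating along the segment from $\theta^*$ to $\theta$,
$$\|M(\theta)-\theta^*\|\le2e^{-\eta^2/2}\int_0^{\|\Delta\|}(1+t^2)e^{t^2/2}\,dt=2e^{-\eta^2/2}\,\|\Delta\|\,e^{\|\Delta\|^2/2}.\qquad∎$$

## Appendix B. Proof for mixtures of regressions

Write $\theta^*=a\theta+w$ with $w\perp\theta$. Then $\|w\|\le\|\Delta\|$. Since $\|\theta\|\ge3\eta/4$, we also have $|a|\le4/3$. Setting $Z=1$,
$$Y=aS+N,\qquad S=\langle\theta,X\rangle,\qquad N=\langle w,X\rangle+v .$$
By (1), the Hessian is $H=\mathbb E[g\,XX^T]$, where $g=Y^2/\cosh^2(YS)$.

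Expanding $N^2=(Y-aS)^2$ gives $Y^2\le N^2+2aYS$. Since $\cosh^2t\ge1+t^2\ge2|t|$, we obtain
$$g\le\min\{S^{-2},\ N^2+|a|\}.\tag{11}$$

For the unit vector $e_1=\theta/\|\theta\|$, this gives
$$e_1^THe_1=\frac{\mathbb E[gS^2]}{\|\theta\|^2}\le\frac1{\|\theta\|^2}.$$
For a unit vector $u\perp\theta$, the variable $S$ is independent of $(\langle u,X\rangle,N)$, and its density is at most $1/(\sqrt{2\pi}\|\theta\|)$. Integrate (11) over $S$, using $\int_{\mathbb R}\min\{x^{-2},L^2\}\,dx=4L$, and then apply Cauchy–Schwarz:
$$u^THu\le\frac{4\,\mathbb E\big[\langle u,X\rangle^2\sqrt{N^2+|a|}\big]}{\sqrt{2\pi}\,\|\theta\|}\le\frac{4\sqrt{1+3\|w\|^2+|a|}}{\sqrt{2\pi}\,\|\theta\|}\le\frac{4\sqrt3\,(1+\|\Delta\|)}{\sqrt{2\pi}\,\|\theta\|}.$$

The norm of a positive semidefinite matrix is at most the sum of the norms of its two diagonal blocks. Using $\|\theta\|\ge3\eta/4$ and $\eta\ge6$,
$$\|H\|\le\frac{0.3+3.7(1+\|\Delta\|)}\eta\le\frac{4(1+\|\Delta\|)}\eta .$$
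Integrating along the segment from $\theta^*$ to $\theta$ gives (9). ∎

## Appendix C. Proof for missing covariates

Conditionally on the missing pattern,
$$\mathbb E[RX_o]=-\Delta_o,\qquad\mathbb E[YX_o]=\theta_o^*,\qquad\mathbb E[YR]=1+\|\theta_m^*\|^2-\langle\Delta_o,\theta^*\rangle .$$
Substituting into (2) leaves only an expectation over the pattern:
$$J=\mathbb E\,\frac{\theta_m\Delta_o^T+\Delta_o\theta_m^T}D,\qquad V=\rho\Delta+\mathbb E\,\frac{(\|\theta_m^*\|^2-\|\theta_m\|^2)\,\theta_m+\langle\theta_m,\theta_m^*\rangle\Delta_o}D .$$

Put $s=\sqrt\xi=\xi_1+\xi_2$, so that $\|\theta\|\le s$. We have $D\ge1$ and $\big|\|\theta_m^*\|^2-\|\theta_m\|^2\big|\le(s+\xi_1)\|\Delta\|$. For any $j,k$, the probability that $j$ is observed and $k$ is missing is at most $\rho(1-\rho)$. Hence, entry by entry,
$$|J_{jk}|\le\rho(1-\rho)\big(|\theta_j\Delta_k|+|\Delta_j\theta_k|\big),$$
$$|V_j|\le\rho|\Delta_j|+\rho(s+\xi_1)\|\Delta\|\,|\theta_j|+\rho(1-\rho)s\xi_1|\Delta_j| .$$
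Thus (10) holds with
$$\beta=2\rho(1-\rho)s\xi_2,\qquad\gamma=\rho\big[1+\xi+(2-\rho)s\xi_1\big].$$

The hypothesis on $\rho$ is equivalent to $\kappa<1$. It also gives
$$\beta\le2\rho\xi\le\frac{2\xi}{1+2\xi+2\xi^2}\le\frac1{1+\sqrt2}<\frac9{20}.$$
Finally, use $s\xi_2=\xi-s\xi_1$, then $s\xi_1\le\xi$, and then $\rho\le1/(1+\xi)$:
$$\gamma+\beta=\rho\big[1+(3-2\rho)\xi+\rho s\xi_1\big]\le\rho+2\rho\xi+\rho(1-\rho)\xi\le\rho+2\rho\xi+\frac{(1-\rho)\xi}{1+\xi}=\kappa.\qquad∎$$

## References

[1] S. Balakrishnan, M. J. Wainwright and B. Yu. Statistical guarantees for the EM algorithm: From population to sample-based analysis. arXiv:1408.2156, 2014. Journal version: *Ann. Statist.* 45(1):77–120, 2017.

[2] C. Daskalakis, C. Tzamos and M. Zampetakis. Ten steps of EM suffice for mixtures of two Gaussians. arXiv:1609.00368, 2016.

[3] D. Davis, D. Drusvyatskiy and C. Paquette. The nonsmooth landscape of phase retrieval. arXiv:1711.03247, 2017.

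[4] A. P. Dempster, N. M. Laird and D. B. Rubin. Maximum likelihood from incomplete data via the EM algorithm. *J. Roy. Statist. Soc. B* 39(1):1–38, 1977.

[5] J. M. Klusowski and W. D. Brinda. Statistical guarantees for estimating the centers of a two-component Gaussian mixture by EM. arXiv:1608.02280, 2016.

[6] J. M. Klusowski, D. Yang and W. D. Brinda. Estimating the coefficients of a mixture of two linear regressions by expectation maximization. arXiv:1704.08231, 2017.

[7] J. Kwon, N. Ho and C. Caramanis. On the minimax optimality of the EM algorithm for learning two-component mixed linear regression. arXiv:2006.02601, 2020.

[8] J. Kwon, W. Qian, C. Caramanis, Y. Chen and D. Davis. Global convergence of EM algorithm for mixtures of two component linear regression. arXiv:1810.05752, 2018.

[9] M. Ledoux and M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.

[10] Z. Luo and A. Hashemi. Structural properties, cycloid trajectories and non-asymptotic guarantees of EM algorithm for mixed linear regression. arXiv:2511.04937, 2025.

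[11] R. T. Rockafellar. *Convex Analysis.* Princeton University Press, 1970.

[12] R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.

[13] C. F. J. Wu. On the convergence properties of the EM algorithm. *Ann. Statist.* 11(1):95–103, 1983.

[14] Y. Wu and H. H. Zhou. Randomly initialized EM algorithm for two-component Gaussian mixture achieves near optimality in $O(\sqrt n)$ iterations. *Math. Stat. Learn.* 4:143–220, 2021.

[15] J. Xu, D. Hsu and A. Maleki. Global analysis of expectation maximization for mixtures of two Gaussians. In *NIPS*, 2016.
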